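# A short proof of the structure theorem for $q$-Araki–Woods factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Skalski and Wasilewski proved that every $q$-Araki–Woods algebra with at least two generators is a non-injective factor, determined its type, and showed that it is solid and full when the number of generators is finite. We give a short proof of the whole theorem. It uses no conjugate variables, no Wick or partition formulas, and none of the previously known cases. Its main steps are a telescoping series, an average over the powers of one operator, and a spectral radius estimate.

## 1. Introduction

Fix $q\in(-1,1)$. Let $U_t=A^{it}$ be a strongly continuous group of orthogonal transformations of a real Hilbert space $H_{\mathbb R}$. Let $G$ be the closed subgroup of $\mathbb R_+^*$ generated by $\operatorname{Sp}(A)\setminus\{0\}$.

**Theorem** (Kumar–Skalski–Wasilewski [KSW]). *If $\dim H_{\mathbb R}\ge2$, then $M=\Gamma_q(H_{\mathbb R},U_t)$ is a non-injective factor. Its type is $\mathrm{III}_1$ if $G=\mathbb R_+^*$, $\mathrm{III}_\lambda$ if $G=\lambda^{\mathbb Z}$ with $0<\lambda<1$, and $\mathrm{II}_1$ if $G=\{1\}$. If moreover $\dim H_{\mathbb R}<\infty$, then $M$ is solid and full.*

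### Previous work

Factoriality and the type for $q=0$ are due to Shlyakhtenko [Sh1]. For trivial $U$, factoriality is due to Ricard [Ri] and non-injectivity to Nou [No]. Many other cases were settled in [Hi, BM, SW, BMRW]. The proof of the full theorem in [KSW] combines several of these results with three further ingredients:

* the Miyagawa–Speicher formula for a dual system as a sum over partitions [MS], extended to the non-tracial case and then estimated to produce conjugate variables;
* Nelson's theorems on modular eigenoperators with finite free Fisher information [Ne], which build on work of Dabrowski [Da];
* Kuzmin's theorem that the $q$-creation operators generate a Cuntz–Toeplitz algebra [Ku], which is used for solidity and for fullness in type $\mathrm{III}_1$.

Stronger conclusions are now known: fullness in all dimensions [KW], strong solidity [DT, Is], and selflessness of the underlying C\*-algebra [KLW]. The method of [KSW] also extends to twisted Fock spaces [Ya]. To my knowledge, every existing proof of factoriality that covers all two-dimensional representations passes through conjugate variables.

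### What is new

The theorem is not new. The contribution is a direct replacement for each ingredient of its proof.

1. **The partition formula** is replaced by a norm-convergent operator series whose commutators telescope (Section 3). Up to normalization, its sum is the dual operator of [MS, KSW]. Boundedness of that operator was previously deduced from Lipschitz regularity of the conjugate variables (see [AJW, KLW]). Here it is immediate.
2. **Nelson's theorems** are replaced by one averaging lemma (Section 4). In finite dimension this gives factoriality, the type, non-injectivity and fullness together, with no distinction between types.
3. **Kuzmin's theorem** is replaced by a half-page proof of nuclearity, the only consequence of it that is needed (Section 5).
4. **The earlier special cases** are not used. Pure point spectrum reduces to finite dimension, and a short direct argument handles all other representations (Section 6).

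Beyond textbook operator algebra theory, we quote only the construction of $M$ and the general theorems listed in Section 2.2. None of those theorems concerns $q$-deformations or free probability.

## 2. Preliminaries

### 2.1. The construction

The facts in this subsection are part of the construction in [BS, Sh1, Hi]. Inner products are linear on the right.

Let $H$ be the completion of $H_{\mathbb C}=H_{\mathbb R}+iH_{\mathbb R}$ for the inner product $\langle h,\frac{2A}{1+A}k\rangle$. Complex conjugation on $H_{\mathbb C}$ is a closed antilinear involution $S$ in $H$. The operator $\delta=S^*S=(SS^*)^{-1}$ is unitarily equivalent to $A^{-1}$, and $\delta^{it}$ extends $U_{-t}$. The map $S$ sends the $\lambda$-eigenspace of $\delta$ onto the $\lambda^{-1}$-eigenspace.

The $q$-Fock space is $F=\bigoplus_{n\ge0}F_n$, where $F_0=\mathbb C\Omega$ and $F_n$ is $H^{\otimes n}$ with the inner product
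$$\langle h_1\cdots h_n,k_1\cdots k_n\rangle=\sum_{\pi\in S_n}q^{\operatorname{inv}(\pi)}\prod_j\langle h_j,k_{\pi(j)}\rangle .$$
We write tensors as words, with $\Omega$ as the empty word. Reversal of words is unitary. Let $P$ be the projection onto $\mathbb C\Omega$, and let $\Xi$ be multiplication by $q^n$ on $F_n$, with $0^0=1$.

The creation operators $\ell(h)\xi=h\xi$ and $r(h)\xi=\xi h$ are bounded, and
$$\ell(h)^*(k_1\cdots k_n)=\sum_{j=1}^nq^{j-1}\langle h,k_j\rangle\,k_1\cdots\widehat{k_j}\cdots k_n. \tag{1}$$
Consequently, for words $\xi,\eta$,
$$\ell(h)^*(\xi\eta)=(\ell(h)^*\xi)\,\eta+(\Xi\xi)(\ell(h)^*\eta), \tag{2}$$
and
$$[\ell(h),r(k)]=0,\qquad[\ell(h)^*,r(k)]=\langle h,k\rangle\,\Xi. \tag{3}$$

For $h\in\operatorname{dom}S$ and $k\in\operatorname{dom}S^*$ put
$$a(h)=\ell(Sh)^*,\quad b(k)=r(S^*k)^*,\quad W(h)=\ell(h)+a(h),\quad W'(k)=r(k)+b(k).$$
These operators depend linearly on $h$ and $k$. We have $W(h)^*=W(Sh)$ and $W'(k)^*=W'(S^*k)$. The algebra $M$ is generated by the $W(h)$, and its commutant $M'$ by the $W'(k)$.

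The vector $\Omega$ is cyclic and separating for $M$. The modular operator $\Delta$ and modular group $\sigma$ of $\varphi=\langle\Omega,\cdot\,\Omega\rangle$ are given by
$$\Delta^{it}|_{F_n}=(\delta^{it})^{\otimes n},\qquad \sigma_t(W(h))=W(\delta^{it}h).$$
We write $J$ for the modular conjugation and $M^\varphi$ for the centralizer.

### 2.2. General theorems used

**(A)** [Ta] A $\sigma$-invariant von Neumann subalgebra is the range of a $\varphi$-preserving normal conditional expectation.

**(B)** [C1] For a factor $M$, let $\Gamma(\sigma)=\bigcap_p\operatorname{Sp}(\sigma|_{pMp})$, where $p$ runs over the nonzero projections of $M^\varphi$. This is a closed subgroup of $\mathbb R_+^*$. If it equals $\mathbb R_+^*$, then $M$ has type $\mathrm{III}_1$. If it equals $\lambda^{\mathbb Z}$ with $0<\lambda<1$, then $M$ has type $\mathrm{III}_\lambda$. If $M^\varphi$ is a factor, then $\Gamma(\sigma)=\operatorname{Sp}(\Delta)\setminus\{0\}$.

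**(C)** [C2] A bounded sequence $(z_n)$ in $M$ is *centralizing* if $\|z_n\psi-\psi z_n\|\to0$ for all $\psi\in M_*$. Such sequences form a \*-algebra and satisfy $[x,z_n]\to0$ strongly for every $x\in M$. A factor with separable predual is full if and only if every centralizing sequence differs from a scalar sequence by one tending \*-strongly to $0$.

**(D)** [C3] An injective $\mathrm{II}_1$ factor with separable predual is hyperfinite. In particular, it contains trace-zero unitaries $z_n$ with $\|[x,z_n]\|_2\to0$ for all $x$ in the factor.

**(E)** [Oz, VV]; see also [HR, Theorem A]. Let $M\subset B(F)$ be in standard form, with separable predual. Let $\mathcal A\subset M$ and $\mathcal A_r\subset M'$ be weakly dense unital C\*-subalgebras, with $\mathcal A$ locally reflexive. Suppose that multiplication $\mathcal A\odot\mathcal A_r\to B(F)/K(F)$ is continuous for the minimal tensor norm. Then $M$ is *solid*: every diffuse von Neumann subalgebra with a faithful normal expectation has injective relative commutant.

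### 2.3. Removing one letter

The following inequality is due to Bożejko [Bo]. We include a proof, which uses an identity of Zagier [Za].

**Lemma 1.** *There is $C=C(q)$ such that, for all $n\ge1$, the concatenation maps $H\otimes F_{n-1}\to F_n$ and $F_{n-1}\otimes H\to F_n$ and their inverses have norm at most $C$.*

*Proof.* By reversal it suffices to treat the first map. By density we may assume $\dim H<\infty$. On words of length $n$, let $\gamma_j$ move the $j$-th letter to the front, and put $R_n=\sum_{j=1}^nq^{j-1}\gamma_j$. By (1),
$$\langle\xi,\eta\rangle_{F_n}=\langle\xi,R_n\eta\rangle_{H\otimes F_{n-1}}.$$
So $R_n$ is positive on $H\otimes F_{n-1}$, and we need uniform upper and lower bounds on its eigenvalues.

Eigenvalues can be estimated in any norm. We use the undeformed norm $\|\cdot\|_0$ of $H^{\otimes n}$, in which permutations are isometric. Clearly $\|R_n\|_0\le(1-|q|)^{-1}$. For $n\ge2$, let $\gamma'$ move the last letter to the second place. Then $\gamma_j\gamma_n=\gamma'\gamma_{j-1}$ for $2\le j\le n$, which gives
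$$R_n(1-q^{n-1}\gamma_n)=(1-q^n\gamma')(R_{n-1}\otimes1).$$
By induction, $\|R_n^{-1}\|_0\le\prod_{j\ge1}\frac{1+|q|^j}{1-|q|^{j+1}}<\infty$. ∎

For $\theta\in H^*$, define $\rho_\theta\Omega=0$ and $\rho_\theta(\xi k)=\theta(k)\xi$ for words $\xi$ and letters $k\in H$. Lemma 1 gives $\|\rho_\theta\|\le C\|\theta\|$.

**In Sections 3–5 we assume $2\le\dim H<\infty$.** We fix an orthonormal basis $(f_i)$ of $H$ and write $\rho_i=\rho_{\langle f_i,\cdot\rangle}$.

## 3. A telescoping series

**Proposition 2.** *For every $\theta\in H^*$ there is $D\in B(F)$ with $D\Omega=0$ and*
$$[D,W(h)]=\theta(h)P\qquad(h\in H).$$

*Proof.* Put $\rho=\rho_\theta$ and $t_m=(-1)^mq^{m(m+1)/2}$, and define
$$D=\sum_{m\ge0}t_mX_m,\qquad X_m=\sum_{i_1,\dots,i_m}b(f_{i_1})\cdots b(f_{i_m})\,\rho\,\rho_{i_1}\cdots\rho_{i_m}.$$
The norms $\|X_m\|$ grow at most exponentially, so the series converges in norm. The operator $X_m$ kills words of length at most $m$, so $D\Omega=0$.

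Extend $b$ linearly to tensors by $b(\Omega)=1$ and $b(k_1\cdots k_m)=b(k_1)\cdots b(k_m)$. Then, for words $\xi$ and $v$,
$$X_m(\xi v)=b(v)\rho\,\xi\qquad(|v|=m).$$

Fix $h$, and write $\ell=\ell(h)$ and $a=a(h)$. By (3), $a$ commutes with every $b(k)$, and $[b(k),\ell]=\langle Sh,k\rangle\Xi$. Also $b(k)\Xi=q\,\Xi\,b(k)$ and $\rho\,\Xi=q\,\Xi\rho$. The Leibniz rule and (1) therefore give
$$[b(v),\ell]=\Xi\,b(av). \tag{4}$$

Put $Y_0=\theta(h)P$. For $m\ge1$, define $Y_m$ to be zero on words of length less than $m$, and put
$$Y_m(\xi v)=\Xi\,b(av)\rho\,\xi\qquad(|v|=m).$$
We claim that, on words,
$$[X_m,\ell]=Y_m,\qquad[X_m,a]=q^{m+1}Y_{m+1}. \tag{5}$$

For $m=0$, the first identity reads $[\rho,\ell]=\theta(h)P$, which is clear. For $m\ge1$, both sides vanish on words of length less than $m$. If $|v|=m$, then (4) and $b(v)\Omega=0$ give
$$[X_m,\ell](\xi v)=[b(v),\ell]\rho\,\xi+b(v)[\rho,\ell]\xi=Y_m(\xi v).$$

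Both sides of the second identity vanish on words of length at most $m$. Let $v=kv'$ with $k\in H$ and $|v'|=m$. Then
$$X_m((a\xi)v)=\theta(k)\,b(v')a\xi=aX_m(\xi v).$$
Hence, by (2),
$$[X_m,a](\xi v)=X_m\big((\Xi\xi)(av)\big)=b(av)\rho\,\Xi\xi=q^{m+1}Y_{m+1}(\xi v).$$
This proves (5).

Since $q^{m+1}t_m=-t_{m+1}$, we obtain
$$t_m[X_m,W(h)]=t_mY_m-t_{m+1}Y_{m+1}.$$
On each word the sum over $m$ is finite and telescopes to $Y_0$. ∎

## 4. Central sequences

Choose an eigenvector $e$ of $\delta$, with eigenvalue $\lambda$, such that $e$ and $Se$ are linearly independent. Any eigenvector with $\lambda\ne1$ will do. If $\delta=1$, take $e=h_1+ih_2$ with $h_1,h_2\in H_{\mathbb R}$ orthonormal. Put
$$c=W(e),\qquad y_1=c^*c,\qquad y_2=cc^*,\qquad N=\{y_1,y_2\}''.$$
Since $\sigma_t(c)=\lambda^{it}c$, we have $N\subset M^\varphi$. Call a bounded sequence $(z_n)$ in $M$ *$N$-central* if $\|[x,z_n]\Omega\|\to0$ for all $x\in N$.

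**Proposition 3.** *If $(z_n)$ and $(z_n^*z_n)$ are $N$-central, then $\|(z_n-\varphi(z_n))\Omega\|\to0$.*

We will split $1-P$ into a part commuting with $y_1$ and a part commuting with $y_2$, and remove each part by averaging.

Choose $\theta_1,\theta_2\in H^*$ with $\theta_1(e)=\theta_2(Se)=1$ and $\theta_1(Se)=\theta_2(e)=0$. Let $D_1,D_2$ be the corresponding operators from Proposition 2. Let $s_i\ne0$ be the support projection of $y_i$, and let $Q$ be the projection onto $F_0\oplus F_1$.

**Lemma 4.** *Neither $y_1$ nor $y_2$ has a nonzero eigenvalue, and $s_1=1$ or $s_2=1$.*

*Proof.* This is a familiar way of excluding atoms; compare [MSW, Ne]. Since $\Omega$ is separating, $xPy=0$ with $x,y\in M$ forces $x=0$ or $y=0$.

Let $p$ be the spectral projection of $c^*c$ at a point $t>0$. Then
$$0=p[D_1,c^*c]p=pc^*Pp.$$
So $pc^*=0$, and $tp=pc^*c=0$. The operator $cc^*$ has the same nonzero eigenvalues as $c^*c$, hence none.

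Finally, $(1-s_2)c=c(1-s_1)=0$, so
$$0=(1-s_2)[D_1,c](1-s_1)=(1-s_2)P(1-s_1).\qquad∎$$

**Lemma 5.** *There are $T_1,T_2\in B(F)$ with $T_1+T_2=1-P$ and*
$$T_i\Omega=0,\qquad[T_i,y_i]=0,\qquad[T_i,W(h)]\in QB(F)Q\quad(h\in H).$$

*Proof.* The operator $Z=W'(Se)\in M'$ satisfies $ZP=c^*P$, and hence $PZ^*=Pc$. Also $Z^*\Omega=\delta e=\lambda e$. Put
$$T_1=\lambda+ZD_2-D_1Z^*,\qquad T_2=1-P-T_1 .$$
Both operators kill $\Omega$, because $D_1e=[D_1,c]\Omega=\Omega$. Moreover,
$$[T_1,W(h)]=\theta_2(h)\,c^*P-\theta_1(h)\,Pc .$$
This operator lies in $QB(F)Q$, and so does $[P,W(h)]$.

In particular, $[T_1,c]=-Pc$ and $[T_1,c^*]=c^*P$. Thus $[T_1,c^*c]=0$ and $[T_1,cc^*]=-[P,cc^*]$. The last identity says that $[T_2,cc^*]=0$. ∎

For $q=0$ and $\dim H=2$, the operators $T_1$ and $T_2$ are the projections onto the words ending in $Se$ and in $e$. So Lemma 5 is a version of the Murray–von Neumann decomposition of a free group. On polynomials in $y_1,y_2$, the commutator with $T_1$ is, up to sign, Voiculescu's liberation derivation [Vo]. The pair $y_1,y_2$ is also used in [Ne, KLW].

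**Lemma 6.** *If $(z_n)$ is $N$-central and $(x_n)$ is any bounded sequence in $M$, then*
$$\langle x_n\Omega,s_iT_iz_n\Omega\rangle\to0\qquad(i=1,2).$$

*Proof.* Drop the index $i$. Since $y$ is self-adjoint, $T$ commutes with all of $\{y\}''$.

By Lemma 4, the function $g(t)=\varphi(1_{(0,t]}(y))/\varphi(s)$ is continuous. Hence $u=s\exp(2\pi i\,g(y))$ is a Haar unitary of $s\{y\}''$:
$$u^*u=uu^*=s,\qquad\varphi(u^k)=0\quad(k\ge1).$$
The vectors $u^k\Omega$, $k\ge1$, are orthogonal to each other and to $\Omega$. They lie in the even part of $F$, because $y$ preserves parity. So they tend weakly to $0$, and $Qu^k\Omega=0$. Likewise $Qu^{*k}\Omega=0$.

Let $w=Ju^*J\in M'$. As $u\in M^\varphi$, we have $w\Omega=u\Omega$ and $w^*\Omega=u^*\Omega$. Since $Tu^k\Omega=u^kT\Omega=0$, and similarly for $u^*$,
$$Tw^kx\Omega=[T,x]u^k\Omega,\qquad Tw^{*k}x\Omega=[T,x]u^{*k}\Omega\qquad(x\in M,\ k\ge1). \tag{6}$$
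We draw two conclusions from (6).

First, if $x$ is a polynomial in the $W(h)$, then $[T,x]$ has finite rank, so $Tw^kx\Omega\to0$. By density, $Tw^k\to0$ strongly. In particular,
$$\varepsilon_k:=\|Tw^kT^*\Omega\|\to0 .$$

Second, taking $x=1$ and $x=W(h)$ gives $Tw^kQ=0$ and $Tw^{*k}Q=0$. The latter says that $Qw^kT^*=0$. Both $[T,W(h)]$ and $[T^*,W(h)]=-[T,W(Sh)]^*$ lie in $QB(F)Q$. Therefore
$$[Tw^kT^*,W(h)]=[T,W(h)]\,w^kT^*+Tw^k\,[T^*,W(h)]=0 .$$
Thus $Tw^kT^*\in M'$ for all $k\ge1$.

Now put $V=u^*w$. The two conclusions give
$$\|TV^kT^*x\Omega\|=\|u^{*k}x\,Tw^kT^*\Omega\|\le\varepsilon_k\|x\|\qquad(x\in M,\ k\ge1).$$
Let $\bar V_m=\frac1m\sum_{k=1}^mV^k$. We have $V^jV^{*k}=V^{j-k}$ for $j>k$. Expanding the square therefore yields
$$\|\bar V_m^*T^*x\Omega\|^2\le\eta_m^2\|x\|^2,\qquad\text{where }\ \eta_m^2=\frac1m\Big(\|T\|^2+2\sum_{k=1}^{m}\varepsilon_k\Big)\to0 .$$

For fixed $k\ge1$, we have $V^kz_n\Omega-sz_n\Omega=u^{*k}[z_n,u^k]\Omega\to0$. Hence, for every $m$,
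$$\limsup_n|\langle x_n\Omega,Tsz_n\Omega\rangle|=\limsup_n|\langle\bar V_m^*T^*x_n\Omega,z_n\Omega\rangle|\le\eta_m\sup_n\|x_n\|\|z_n\| .$$
Let $m\to\infty$, and recall that $Ts=sT$. ∎

*Proof of Proposition 3.* By Lemma 4, $s=s_1s_2$ is a nonzero projection in $N$. Put $x_n=s(z_n-\varphi(z_n))$. Since $s_ix_n=x_n$, Lemmas 5 and 6 give
$$\|x_n\Omega\|^2=\langle x_n\Omega,(1-P)z_n\Omega\rangle=\sum_{i=1}^2\langle x_n\Omega,s_iT_iz_n\Omega\rangle\to0. \tag{7}$$

It remains to remove $s$. Write $\approx$ when the difference of the two sides tends to $0$. Then
$$\varphi(s)\varphi(z_n^*z_n)\approx\varphi(sz_n^*z_n)=\|z_ns\Omega\|^2\approx\|sz_n\Omega\|^2\approx\varphi(s)|\varphi(z_n)|^2 .$$
The four steps use, in order, (7) for $(z_n^*z_n)$, the fact that $s\in M^\varphi$, the $N$-centrality of $(z_n)$, and (7) for $(z_n)$. Dividing by $\varphi(s)$ gives
$$\|(z_n-\varphi(z_n))\Omega\|^2=\varphi(z_n^*z_n)-|\varphi(z_n)|^2\to0.\qquad∎$$

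## 5. Nuclearity

**Proposition 7.** *The unital C\*-algebra $\mathcal T$ generated by the $\ell(h)$ is nuclear.*

*Proof.* Since $F_k$ is finite-dimensional, the concatenation map $L_k:F_k\otimes F\to F$ is a finite row with entries in $\mathcal T$. By iterating Lemma 1, we see that it is bounded below, with range $\bigoplus_{n\ge k}F_n$. Hence $\Lambda_k=(L_k^*L_k)^{-1}L_k^*$ is a column with entries in $\mathcal T$. We have $\Lambda_kL_k=1$, and $p_k=L_k\Lambda_k\in\mathcal T$ is the projection onto $\bigoplus_{n\ge k}F_n$. No uniform bound on $L_k$ or $\Lambda_k$ will be needed.

By (2), and since $\xi=\sum_i(\rho_i\xi)f_i$ for $\xi\in F_k$ with $k\ge1$,
$$\ell(h)L_k=L_{k+1}\big(\ell(h)|_{F_k}\otimes1\big),$$
$$\ell(h)^*L_k=L_{k-1}\Big(\ell(h)^*|_{F_k}\otimes1+q^k\sum_i\rho_i|_{F_k}\otimes\ell(f_i)\ell(h)^*\Big).$$
The last sum is bounded uniformly in $k$. Call a monomial in the $\ell(h)$ and $\ell(h)^*$ *balanced* if it has equally many factors of each kind. For a balanced monomial $x$, repeated use of the two identities gives
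$$\big\|\Lambda_kxL_k-x|_{F_k}\otimes1\big\|\to0\qquad(k\to\infty). \tag{8}$$

Let $\mathcal B$ be a unital C\*-algebra. Let $z=\sum_jx_j\otimes b_j\in\mathcal T\odot\mathcal B$ with every $x_j$ balanced. We claim that $\|z\|_{\max}=\|z\|_{\min}$. Replacing $z$ by $z^*z$, we may assume $z=z^*$. Identify $\mathcal T$ with $\mathcal T\otimes1$. Then $z$ commutes with $p_k$, so it suffices to estimate $z(1-p_k)$ and $zp_k$.

The algebra $(1-p_k)\mathcal T(1-p_k)$ is finite-dimensional, so its tensor product with $\mathcal B$ has a unique C\*-norm. Thus $\|z(1-p_k)\|_{\max}\le\|z\|_{\min}$.

For the other part, compute the spectral radius in matrices over $\mathcal T\otimes_{\max}\mathcal B$. By (8),
$$\|zp_k\|_{\max}=\operatorname{spr}(zL_k\Lambda_k)=\operatorname{spr}(\Lambda_kzL_k)\le\Big\|\sum_jx_j|_{F_k}\otimes b_j\Big\|+o(1)\le\|z\|_{\min}+o(1).$$
Letting $k\to\infty$ proves the claim.

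The circle acts on $\mathcal T$ by $\ell(h)\mapsto\zeta\ell(h)$, implemented by multiplication by $\zeta^n$ on $F_n$. It therefore acts on both tensor products, and the quotient map $\mathcal T\otimes_{\max}\mathcal B\to\mathcal T\otimes_{\min}\mathcal B$ is equivariant. Averaging over the circle is a faithful expectation onto the closure of the set of elements $z$ considered above. By the claim, the quotient map is isometric on that closure. So a positive element of its kernel has average zero, and is therefore zero. ∎

## 6. Proof of the theorem

We now allow any $\dim H_{\mathbb R}\ge2$.

### 6.1. Pure point spectrum

Suppose that the eigenvectors of $\delta$ span a dense subspace of $H$. Define $e$, $c$ and $N\subset M^\varphi$ as in Section 4.

Consider the finite-dimensional $S$-invariant subspaces $K\ni e$ spanned by eigenvectors of $\delta$. They form a directed family with dense union. Each $K$ is the complexification of a $U$-invariant subspace $K_{\mathbb R}$. The algebra $M_K=W(K)''$ contains $N$. Since $\Omega$ is separating, restriction to the Fock space of $K$ identifies $M_K$ with $\Gamma_q(K_{\mathbb R},U_t)$. So Proposition 3 holds in $M_K$. Applied to constant sequences, it gives $N'\cap M_K=\mathbb C$.

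**Factoriality.** Let $E_K:M\to M_K$ be the expectation given by (A). If $z\in N'\cap M$, then $E_K(z)\in N'\cap M_K=\mathbb C$. Since $E_K(z)\Omega\to z\Omega$, the element $z$ is scalar. Thus $N'\cap M=\mathbb C$, and $N$, $M^\varphi$ and $M$ are all factors.

**Type.** The operator $\Delta$ has pure point spectrum. Its eigenvalues are the finite products of eigenvalues of $\delta$, and these form a dense subgroup of $G$. By (B), $\Gamma(\sigma)=G$, which gives the type when $G\ne\{1\}$. If $G=\{1\}$, then $\varphi$ is a trace on the infinite-dimensional factor $M$, so $M$ has type $\mathrm{II}_1$.

**Non-injectivity.** The factor $N$ has separable predual and the trace $\varphi|_N$. It is infinite-dimensional by Lemma 4, so it has type $\mathrm{II}_1$. By Proposition 3, it contains no $N$-central sequence of trace-zero unitaries. So $N$ is not injective, by (D). By (A) there is a conditional expectation from $M$ onto $N$, and hence $M$ is not injective.

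### 6.2. Fullness and solidity in finite dimension

Let $\dim H<\infty$. Then $M$ is a factor with separable predual.

**Fullness.** Let $(z_n)$ be centralizing. By (C), Proposition 3 applies to both $(z_n)$ and $(z_n^*)$. Since $\Omega$ is separating, $z_n-\varphi(z_n)\to0$ \*-strongly. So $M$ is full.

**Solidity.** We deduce this from nuclearity as in [Sh2, Section 4]. Let $\mathcal T_r$ be the unital C\*-algebra generated by the $r(h)$. Since $\Xi$ is compact, (3) shows that $\mathcal T$ and $\mathcal T_r$ commute modulo $K(F)$. By Proposition 7, multiplication defines a \*-homomorphism
$$\mathcal T\otimes_{\min}\mathcal T_r=\mathcal T\otimes_{\max}\mathcal T_r\longrightarrow B(F)/K(F).$$
Put $\mathcal A=C^*(1,W(H))\subset\mathcal T$ and $\mathcal A_r=C^*(1,W'(H))\subset\mathcal T_r$. A C\*-subalgebra of a nuclear C\*-algebra is locally reflexive [BO, Chapter 9]. So (E) applies, and $M$ is solid.

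### 6.3. Continuous spectrum

Suppose finally that the eigenvectors of $\delta$ do not span a dense subspace. Then $\operatorname{Sp}(\delta)$ is uncountable, so $G=\mathbb R_+^*$. We use generators tending weakly to zero, in the spirit of [BKS, Hi].

Let $\lambda>0$ be one of the uncountably many non-isolated points of $\operatorname{Sp}(\delta)$. Let $I\subset\mathbb R_+^*$ be a compact neighbourhood of $\lambda$. Choose an orthonormal sequence $(g_n)$ in the spectral subspace $1_I(\delta)H$, on which $S$ and $S^*$ are bounded. The sequences $x_n=W(g_n)\in M$ and $x_n'=W'(g_n)\in M'$ are bounded, and $x_n\Omega=x_n'\Omega=g_n$. By (3),
$$x_n^*x_n'=\Xi+r(g_n)\ell(g_n)^*+\ell(Sg_n)r(g_n)+x_n^*\,r(S^*g_n)^* .$$
If $h_n\to0$ weakly, then $\ell(h_n)^*\to0$ and $r(h_n)^*\to0$ strongly, by (1), Lemma 1 and reversal. Therefore
$$x_n^*x_n'\to\Xi\quad\text{weakly}. \tag{9}$$

**Factoriality.** If $z\in M$ is central, it commutes with every $x_n^*x_n'$, and hence with $\Xi$. Thus $\Xi z\Omega=z\Omega$. This forces $z\Omega\in\mathbb C\Omega$, so $z$ is scalar.

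**Type.** Let $p\in M^\varphi$ be a nonzero projection. Since $px_mx_n\Omega=x_n'x_m'p\Omega$,
$$\|px_mx_np\,\Omega\|^2=\langle x_mx_np\Omega,\,px_mx_n\Omega\rangle=\langle p\Omega,(x_n^*x_n')(x_m^*x_m')p\Omega\rangle .$$
Let $m\to\infty$ and then $n\to\infty$. By (9), the limit is $\|\Xi p\Omega\|^2\ge\varphi(p)^2>0$. So some $px_mx_np$ is a nonzero element of $pMp$, and its $\sigma$-spectrum lies in $I\cdot I$.

As $I$ and $p$ were arbitrary, $\lambda^2\in\Gamma(\sigma)$. The closed subgroup $\Gamma(\sigma)$ is thus uncountable, so it equals $\mathbb R_+^*$. By (B), $M$ has type $\mathrm{III}_1$.

**Non-injectivity.** Suppose that $E:B(F)\to M$ is a conditional expectation. Let $(h_n)$ be either $(g_n)$ or $(Sg_n)$. By Lemma 1, for finite sums,
$$\Big\|\sum_n\ell(h_n)\xi_n\Big\|\le C\Big\|\sum_nh_n\otimes\xi_n\Big\|_{H\otimes F}\le C'\Big(\sum_n\|\xi_n\|^2\Big)^{1/2}.$$
So the partial sums of $\sum_n\ell(h_n)\ell(h_n)^*$ are bounded. The Schwarz inequality for $E$ gives $\sum_n\|E(\ell(h_n)^*)\Omega\|^2<\infty$.

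Now $x_n=E(\ell(g_n))+E(\ell(Sg_n)^*)$ and $g_n=x_n'\Omega$. Hence
$$1=\langle g_n,x_n\Omega\rangle=\big\langle x_n'E(\ell(g_n)^*)\Omega,\Omega\big\rangle+\big\langle g_n,E(\ell(Sg_n)^*)\Omega\big\rangle\to0,$$
a contradiction. This completes the proof of the theorem. ∎
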